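\documentclass[a4paper]{amsart}
\usepackage{amssymb,amsthm}
\usepackage[all]{xy}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\CR}{\textsc{C\&R}}
\newcommand{\Conn}{\textsc{st-Conn}}

\title[Cops and robbers is hard for PSPACE]{A short proof that cops and robbers\\is hard for PSPACE}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{91A24, 91A43, 68Q17}

\begin{document}

\begin{abstract}
We give a short and self-contained proof of Mamino's theorem~\cite{Mam13}
that it is PSPACE-hard to decide whether $k$ cops can capture a robber on an
undirected graph, when the players choose their own starting positions. We
reduce directly from the problem of joining two solutions of a boolean
formula by a path of solutions. No auxiliary pursuit game is needed.
\end{abstract}

\maketitle

\section{Introduction}

In the game of \textsc{Cops and Robber} (\CR), a team of $k$ cops and one
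robber choose vertices of an undirected graph and then move in turns along
its edges, the cops trying to land on the robber. The game is due to
Nowakowski and Winkler~\cite{NoWi83} and Quilliot~\cite{Qui78} for one cop,
and to Aigner and Fromme~\cite{AiFro84} for several. Our subject is a new
proof of Theorem~\ref{th-main}, which says that deciding the winner is hard
for PSPACE.

Goldstein and Reingold~\cite{GoRe95} showed that the problem is
EXPTIME-complete if the graph is directed or if the starting position is
prescribed. For \CR\ itself, NP-hardness was obtained by Fomin, Golovach,
Kratochv\'\i l, Nisse and Suchan~\cite{Foetal10}, PSPACE-hardness by
Mamino~\cite{Mam13}, and EXPTIME-completeness by Kinnersley~\cite{Kin15}.
We know of three earlier proofs of Theorem~\ref{th-main}. Mamino introduces
a game with \emph{protected} edges, along which no capture can be made, and
reduces it to~\CR. He then simulates a quantified boolean formula from a
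fixed starting position, and frees that position by linking many copies of
the simulation to two reset mechanisms. The proof in~\cite{Kin15} leads from
a game on formulas, through a game with lazy cops, to the game with
protection. The shorter proof in~\cite{Kin18} takes the theorem of Goldstein
and Reingold for directed graphs as given, and simulates directed edges in
the game with protection. In each case a two-player game is simulated move
by move, and much of the labour goes into showing that neither player gains
by stalling, going backwards, or starting in the wrong place.

We avoid this labour by simulating a one-player puzzle whose moves are
reversible. The puzzle is to turn a solution~$s$ of a formula into a
solution~$t$, one variable at a time, without ever falsifying the formula.
The cops hold the current assignment on a star, which by its shape lets them
change only one variable per move. The rest of the graph has a left, a middle
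and a right part, with no edge from left to right. The cops guard the middle
exactly when they hold a solution. At~$s$ they also guard the left, and
at~$t$ they also guard the right. Hence a path from~$s$ to~$t$ confines the
robber to the right and finally captures it there. If there is no such path,
the robber stays on the right while the cops hold a solution reachable
from~$s$, on the left while they hold any other solution, and in the middle
at all other times.

Several ingredients are borrowed. The puzzle was proved PSPACE-complete by
Gopalan, Kolaitis, Maneva and Papadimitriou~\cite{GKMP09}; we include a brief
proof, so that nothing is taken on trust. Cops on literals guard clauses
already in~\cite{Mam13}. Refuges from which the robber can be evicted only by
cops in prescribed places are the principle of the reset mechanisms
of~\cite{Mam13,Kin15}, and~\cite{Kin15} also pins one cop to a vertex
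adjacent to all literals. Moving tokens through the centre of a star is a
familiar manoeuvre in eternal domination~\cite{GHH05}. The robber dodges
stray cops by the counting argument of~\cite{AiFro84}, which is put to the
same use in~\cite{Foetal10,Mam13}; we apply it in a variant of the graphs
without $4$-cycles of~\cite{ERS66}. Finally, Ben-Ameur and
Maddaloni~\cite{BeMa26} have recently used a reversible problem on automata
to prove PSPACE-hardness of Hunters and Rabbit, where the fugitive is
invisible. Our contribution is the left--middle--right construction, which
makes a reversible puzzle suffice against a visible robber and for arbitrary
starting positions. It does not recover Kinnersley's stronger result, since
the puzzle itself lies in PSPACE.

\section{Statement of the result \& plan of the proof}

An instance of \CR\ consists of a finite undirected graph~$G$ and a
number~$k$ less than the number of its vertices. There are two players,
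\emph{Cops} and \emph{Robber}, and both see the whole position. Cops begins by
putting $k$ tokens, the \emph{cops}, on vertices that need not be distinct.
Robber answers by putting one token, the \emph{robber}, on a vertex. Then they
alternate, Cops first. In a move, every token of the player either stays
where it is or passes to an adjacent vertex. Cops wins if a cop ever shares a
vertex with the robber, and Robber wins otherwise. The question is whether
Cops has a winning strategy.

\begin{theorem}[Mamino]\label{th-main}
\CR\ is hard for {\rm PSPACE} under {\rm LOGSPACE} reductions.
\end{theorem}

Section~\ref{sec-conn} defines the puzzle and shows that it is hard.
Section~\ref{sec-graph} builds a graph from an instance of the puzzle, and
Section~\ref{sec-proof} gives the strategies of the two players. Throughout, a
cop \emph{threatens} its own vertex and the adjacent ones. Thus Cops can
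capture at his next move precisely when the robber is on a threatened vertex.

\section{Paths of solutions}\label{sec-conn}

A \emph{solution} of a boolean formula is an assignment that satisfies it.
Two solutions are \emph{adjacent} if they differ in exactly one variable. The
problem \Conn\ asks, given a formula~$\phi$ in conjunctive normal form and two
solutions $s$ and~$t$, whether a path of adjacent solutions leads from $s$
to~$t$.

The hardness of \Conn\ is due to~\cite{GKMP09}. The proof below combines two
known devices: a deterministic computation may harmlessly be run backwards
(compare~\cite{LePa82}), and one of several registers may be rewritten while
the others keep the state (compare~\cite{KaMa23}).

\begin{lemma}\label{th-conn}
\Conn\ is hard for {\rm PSPACE} under {\rm LOGSPACE} reductions.
\end{lemma}

\begin{proof}
Fix a deterministic one-tape Turing machine running in polynomial space. We
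may assume that it accepts by erasing its tape, returning to the first cell,
and idling there in its accepting state. Given an input, write configurations
as words in~$\{0,1\}^m$, with $m$ polynomial in the length of the input: each
cell gets a fixed number of bits, which record its symbol, whether the head is
there, and if so the state. A step of the machine updates each cell by a rule
that reads only that cell and its two neighbours. Extending the rule
arbitrarily to meaningless patterns, we get a map
$f\colon\{0,1\}^m\to\{0,1\}^m$ in which each output bit depends on a bounded
number of input bits.

Let $a$ and $z$ be the initial and the accepting configuration. Call a
word~$w$ \emph{good} if $f^j(w)=z$ for some~$j\ge0$. The input is accepted if
and only if $a$ is good. Moreover, since $f(z)=z$, a word $w$ is good if and
only if $f(w)$ is.

Our variables are three \emph{registers} $X_0,X_1,X_2$ of $m$ bits each and
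three \emph{flags} $e_0,e_1,e_2$, with subscripts read modulo~$3$. Put
\[
\phi \;=\; (e_0\vee e_1\vee e_2)\;\wedge\;
\bigwedge_{i=0}^{2}\bigl(e_i\rightarrow X_{i+1}=f(X_i)\bigr).
\]
Each implication is a conjunction of $m$ conditions on boundedly many
variables, so $\phi$ can be written in conjunctive normal form with $O(m)$
clauses. For $j\ge0$, let $s_j$ be the solution whose only true flag is~$e_j$
and in which
\[
(X_j,X_{j+1},X_{j+2})=\bigl(f^j(a),f^{j+1}(a),f^{j+2}(a)\bigr).
\]
Let $s=s_0$, and let $t$ be the solution whose only true flag is~$e_0$ and
whose registers all hold~$z$. As $f$ is given by a fixed local rule, $\phi$,
$s$ and~$t$ can be written in LOGSPACE.

Suppose that $a$ is good. To pass from $s_j$ to~$s_{j+1}$, make $e_{j+1}$
true, make $e_j$ false, and rewrite bit by bit the register $X_j=X_{j+3}$,
which is now unconstrained. Since $s_j=t$ when $j$ is a large multiple of~$3$,
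there is a path from $s$ to~$t$.

For the converse, say that a true flag~$e_i$ makes $X_i$ and~$X_{i+1}$
\emph{active}. In a solution, one of these two registers holds a good word if
and only if the other does. Any two such pairs share a register, so either
all active registers hold good words or none does. Two adjacent solutions have
a true flag in common, because their sets of true flags are non-empty and
nested. At least one of the two registers of that flag holds the same word in
both solutions. Hence the property that the active registers hold good words
is preserved along paths. It is true of~$t$. If a path joins $s$ to~$t$, it
is therefore true of~$s$, and $a$ is good.
\end{proof}

\section{The graph}\label{sec-graph}

Let $(\phi,s,t)$ be an instance of \Conn\ with variables $v_1,\dotsc,v_n$.
We regard a clause as the set of its literals, and an assignment as the set of
the $n$ literals that it makes true. There will be $k=n+1$ cops.

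Take a \emph{star} with centre~$o$ whose leaves are the $2n$ literals. The
following sets of vertices of the star are called \emph{tests}.
\begin{itemize}
\item[--] The \emph{left} tests are the singletons $\{\ell\}$ with $\ell\in s$.
\item[--] The \emph{middle} tests are $\{o\}$, the $n$ pairs
$\{v_i,\neg v_i\}$, and the clauses of~$\phi$.
\item[--] The \emph{right} tests are the singletons $\{\ell\}$ with $\ell\in t$.
\end{itemize}
A set that appears on several lines counts as a separate test on each. Two
tests are \emph{opposite} if one is left and the other is right. The cops
\emph{pass} a test if at least one of them stands in it, and \emph{fail} it
otherwise.

Write a list $T_1,\dotsc,T_N$ in which every test occurs $2k+2$ times. The
graph~$G$ consists of the star and of the \emph{outer} vertices $(x,y)$, with
$x\in\{1,\dotsc,N\}$ and $y\in\mathbb Z/N^2\mathbb Z$, joined as follows.
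\begin{itemize}
\item[--] The vertex $(x,y)$ is adjacent to every element of~$T_x$.
\item[--] The vertices $(x,y)$ and $(x',y')$ are adjacent when $x\neq x'$, the
tests $T_x$ and~$T_{x'}$ are not opposite, and $y+y'\equiv xx'\pmod{N^2}$.
\end{itemize}
We say that $(x,y)$ \emph{represents}~$T_x$, and we call it left, middle or
right according to that test. Figure~\ref{fig-G} shows the layout.

\begin{figure}[ht]
\[
\xymatrix@R=24pt@C=40pt{
& *+[F]{\text{star}}\ar@{-}[dl]\ar@{-}[d]\ar@{-}[dr] & \\
*+[F]{\text{left}}\ar@{-}[r] & *+[F]{\text{middle}}\ar@{-}[r] & *+[F]{\text{right}}
}
\]
\caption{The four parts of~$G$}\label{fig-G}
\end{figure}

For a solution~$\sigma$, let $P_\sigma$ be the position with one cop on~$o$
and one on each literal of~$\sigma$. The next two lemmas describe the moves of
the cops and of the robber respectively.

\begin{lemma}\label{th-cops}
The positions of $k$ cops that pass all middle tests are exactly
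the~$P_\sigma$. For distinct solutions $\sigma$ and~$\sigma'$, Cops can move
from $P_\sigma$ to~$P_{\sigma'}$ if and only if $\sigma$ and~$\sigma'$ are
adjacent.
\end{lemma}

\begin{proof}
The $k$ tests $\{o\}$ and $\{v_i,\neg v_i\}$ are disjoint, so $k$ cops pass
them all just when there is exactly one cop in each. The cops on the leaves
then form an assignment, which passes the clauses just when it is a solution.

If $\sigma'$ arises from~$\sigma$ by replacing $\ell$ with~$\neg\ell$, then
the cop on~$o$ moves to~$\neg\ell$ while the cop on~$\ell$ moves to~$o$.
Conversely, from~$P_\sigma$ a literal of $\sigma'\setminus\sigma$ can be
reached only by the single cop on~$o$, so there is at most one such literal.
\end{proof}

\begin{lemma}\label{th-robber}
Let $k$ cops stand anywhere on~$G$, and let $T$ be a test that they fail. Let
$u$ be an outer vertex, not occupied by a cop, whose test is not opposite
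to~$T$. Then $u$ has an unthreatened neighbour that represents~$T$.
\end{lemma}

\begin{proof}
First, two distinct outer vertices $(x_1,y_1)$ and $(x_2,y_2)$ have at most
one common outer neighbour. Indeed, if $(x,y)$ and $(x',y')$ are common
neighbours, then
\[
(x_1-x_2)\,x\;\equiv\; y_1-y_2\;\equiv\;(x_1-x_2)\,x' \pmod{N^2}.
\]
Here $x_1\ne x_2$, since otherwise $y_1=y_2$ as well. The integer
$(x_1-x_2)(x-x')$ is divisible by~$N^2$ and smaller than~$N^2$ in absolute
value. So $x=x'$, and then $y\equiv x_1x-y_1\equiv y'$.

Now let $u=(x,y)$. For each $x'\neq x$ at which $T$ occurs in the list,
$(x',xx'-y)$ is a neighbour of~$u$ that represents~$T$. This gives at least
$2k+1$ candidates. A cop on the star threatens none of them, because it is not
in~$T$. A cop on an outer vertex $w\neq u$ threatens at most two, namely $w$
itself and one common neighbour of $u$ and~$w$. Hence some candidate is
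unthreatened.
\end{proof}

\section{Proof of the main theorem}\label{sec-proof}

The graph~$G$ has $N^3+2n+1>k$ vertices, and $N$ is polynomial in the size of
$(\phi,s,t)$. Adjacency is decided by looking up tests and by arithmetic on
numbers of logarithmic length, so $(G,k)$ can be written in LOGSPACE. By
Lemma~\ref{th-conn}, it is enough to show that Cops wins if and only if a path
of solutions joins $s$ to~$t$.

Suppose that $s=\sigma_0,\dotsc,\sigma_r=t$ is such a path. Cops starts
at~$P_s$ and moves through $P_{\sigma_1},\dotsc,P_{\sigma_r}$, as
Lemma~\ref{th-cops} allows, except that he captures the robber as soon as he
can. Each of these positions threatens the whole star, from~$o$, and all the
middle vertices. The position~$P_s$ threatens all the left vertices too, so
the robber must start on the right or be captured. No right vertex has a left
neighbour, so it must also stay on the right or be captured. But $P_t$
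threatens all the right vertices, and Cops wins.

Suppose now that there is no such path. To every position~$P$ of the cops we
assign a test~$T(P)$ that it fails.
\begin{itemize}
\item[--] If $P=P_\sigma$ and $\sigma$ is reachable from~$s$, then
$\sigma\neq t$, and we choose a failed right test.
\item[--] If $P=P_\sigma$ and $\sigma$ is not reachable from~$s$, then
$\sigma\neq s$, and we choose a failed left test.
\item[--] Otherwise we choose a failed middle test, which exists by
Lemma~\ref{th-cops}.
\end{itemize}
By Lemma~\ref{th-cops}, no move of Cops leads from one of the first two cases
to the other. So $T(P)$ and~$T(P')$ are never opposite when Cops can move from
$P$ to~$P'$.

Robber answers each position~$P$ by putting the robber on an unthreatened
vertex that represents~$T(P)$. At the start, he finds one by applying
Lemma~\ref{th-robber} to any unoccupied middle vertex (there are more than $k$
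middle vertices). When Cops moves from $P$ to~$P'$, the robber's vertex
remains free of cops, because it was unthreatened, and its test $T(P)$ is not
opposite to~$T(P')$. Lemma~\ref{th-robber} then supplies the next move. Thus
the robber is never captured, and Theorem~\ref{th-main} is proved.\qed

\end{document}
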